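\documentclass[12pt, twoside, leqno]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\def\RR{{\mathbb R}}
\def\PP{{\mathbb P}}
\def\EE{{\mathbb E}}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{Disjoint triangles and small quadrilaterals\\ in planar point sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Odlyzko, Pintz and Stolarsky asked in 1985 whether any $3m$ points in the unit square can be split into $m$ non-overlapping triangles whose total area tends to zero as $m\to\infty$. We show that the answer is negative. This follows from a sharp estimate: among $n$ random points, the least total area of $t$ non-overlapping triangles has order $(t/n)^3$ for all $1\le t\le n/3$. We also find the order of the largest area that a partition of random points into $k$-point sets can leave uncovered. Finally, we prove that any $n$ points in the unit square include four whose convex hull has area at most $(\frac1{2\pi}+o(1))/n$. The best previous constant in this problem of Schmidt was $2$.
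\end{abstract}

\section{Introduction}

Let $Q=[0,1]^2$ and let $P\subset Q$ be finite. A family of subsets of $P$ is called \emph{non-overlapping} if no two of them share a point and their convex hulls have pairwise disjoint interiors. Its \emph{area} is the sum of the areas of these hulls. For $k\ge3$ and $\#P=km$, we denote by $D_k(P)$ the least area of a non-overlapping partition of $P$ into $m$ sets of $k$ points. Such partitions exist, since the points can be grouped from left to right. We put
$$
a_k(m)=\sup\{D_k(P)\colon P\subset Q,\ \#P=km\}.
$$

Questions of this kind go back to Heilbronn's problem. Let $\Delta_k(n)$ be the least number such that any $n$ points of $Q$ include $k$ whose convex hull has area at most $\Delta_k(n)$. Roth \cite{Roth1} proved that $\Delta_3(n)=o(1/n)$. After work of Schmidt \cite{Schmidt}, Roth \cite{Roth2} and Koml\'os, Pintz and Szemer\'edi \cite{KPS1}, the exponent in the upper bound was brought to $\Delta_3(n)\le n^{-7/6+o(1)}$ by Cohen, Pohoata and Zakharov \cite{CPZ1,CPZ2}. For lower bounds see \cite{KPS2} and the recent power improvement \cite{OpenAI}. The smallest triangle among random points was studied in \cite{JLV,GJ}.

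Odlyzko, Pintz and Stolarsky used upper bounds for $\Delta_3$ to find small triangles that exhaust the given set. Their result reads as follows.

\begin{thm}[\cite{OPS}]\label{THM:OPS}
Define $a^*(m)$ in the same way as $a_3(m)$, but with the triangles allowed to overlap. Then
$$
m^{-1/2}\lesssim a^*(m)\lesssim m^{-1/9}.
$$
\end{thm}

They left open whether the total area still tends to zero when the triangles may not overlap, that is, whether $a_3(m)\to0$. We know of no earlier answer. In this paper we show that it does not. In Theorem \ref{THM:lower} we obtain
\begin{equation}\label{EQ:main}
\liminf_{m\to\infty}a_3(m)\ge\frac1{2309},
\end{equation}
together with the bound $a_k(m)\ge 1-C(\log k)/k$ for larger parts.

Both bounds come from random sets. If $T(n,t)$ is the least area of $t$ non-overlapping triples among $n$ random points of $Q$, then Theorem \ref{THM:triangles} and Corollary \ref{COR:triangles} give
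\begin{equation}\label{EQ:cube}
\EE\,T(n,t)\asymp (t/n)^3,\qquad 1\le t\le n/3.
\end{equation}
The case $t=1$ is the theorem of Jiang, Li and Vit\'anyi \cite{JLV}, and the case $t=n/3$ answers the question above. In Theorem \ref{THM:cover} we prove that the largest area which a non-overlapping partition of $km$ random points into $k$-point sets can leave uncovered has expectation of order $(\log k)/k$, uniformly in $m$. For $m=1$ this is the classical order found by R\'enyi and Sulanke \cite{RS}.

The reason for these estimates is that a non-overlapping family is controlled by a crossing-free matching on some of its points. The number of such matchings grows only exponentially, by a theorem of Ajtai, Chv\'atal, Newborn and Szemer\'edi \cite{ACNS}, and we use the bound of Sharir and Welzl \cite{SW}. Once the matched points are fixed, the others are still independent, so a union bound applies. A related encoding of crossing-free partitions by few of their points is used by Ge, Shu and Xu \cite{GSX} for a counting problem.

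We also consider a single small quadrilateral. Schmidt \cite{Schmidt} proved that $\Delta_4(n)\gtrsim n^{-3/2}$ and asked whether $\Delta_4(n)=o(1/n)$; see also \cite{Lefmann,CPZ1}. The pigeonhole principle gives $(3+o(1))/n$. Answering a question of Szemer\'edi, Gajjala and Ravi \cite{GR} lowered the constant to $2$. For the related problem of four points in a narrow strip, see Bhowmick and Gottwald \cite{BG}. In Theorem \ref{THM:upper} we show that
\begin{equation}\label{EQ:quad}
\limsup_{n\to\infty}n\Delta_4(n)\le\frac1{2\pi}=0.159\ldots
\end{equation}
This gains a factor $4\pi$ over \cite{GR}. It does not settle Schmidt's question, which remains open.

Section \ref{SEC:random} contains the notation and the estimates for random points. The lower bounds for partitions are derived in Section \ref{SEC:lower}, and the upper bound for quadrilaterals in Section \ref{SEC:upper}. The theorems of Section \ref{SEC:random} are proved in Section \ref{SEC:proofs}. Section \ref{SEC:meansquare} supplies a mean square estimate needed in Section \ref{SEC:upper}.

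Throughout, $|E|$ is the area of a set $E$, $|z|$ is the length of a vector $z$, and $B(z,r)$ is an open disc. The letters $c,C$ stand for positive constants that may change from line to line, and they are absolute unless stated otherwise. The relation $x\lesssim y$ means $x\le Cy$, and $x\asymp y$ means that $x\lesssim y\lesssim x$.

\section{Non-overlapping families in random sets}\label{SEC:random}

In this section we state two estimates for the area of non-overlapping families of random points, Theorems \ref{THM:triangles} and \ref{THM:cover}. Their proofs are postponed to Section \ref{SEC:proofs}.

Let $z_1,\dots,z_n$ be independent and uniformly distributed in $Q$. We write $X_n=\{z_1,\dots,z_n\}$, and $X_I=\{z_i\colon i\in I\}$ for $I\subset\{1,\dots,n\}$. Almost surely the points lie in the interior of $Q$, their abscissae are distinct, and no three are collinear. We assume this from now on.

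In a non-overlapping family of sets with at least three points each, the convex hulls are then disjoint. Indeed, two hulls with disjoint interiors could only meet on a separating line, and this would give a common vertex or three collinear points.

A \emph{crossing-free perfect matching} of a set of $2t$ points is a system of $t$ pairwise disjoint segments having these points as endpoints. We recall two known results.

\begin{thm}[Sharir--Welzl \cite{SW}]\label{THM:SW}
There is a constant $C_0\ge1$ such that, for every $t\ge1$, the expected number of crossing-free perfect matchings of $X_{2t}$ is at most $C_0\,9.24^{2t}$.
\end{thm}

\begin{thm}[Jiang--Li--Vit\'anyi \cite{JLV}]\label{THM:JLV}
For $j\ge3$, the expected area of the smallest triangle with vertices in $X_j$ has order $j^{-3}$.
\end{thm}

For $1\le t\le n/3$, let $T(n,t)$ be the least area of a non-overlapping family of $t$ triples in $X_n$. Our first result extends Theorem \ref{THM:JLV} to all $t$.

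\begin{thm}\label{THM:triangles}
For $1\le t\le n/3$ and $\alpha>0$ we have
\begin{equation}\label{EQ:tail}
\PP\bigl(T(n,t)\le\alpha\bigr)\le C_0\,\frac{n!}{(2t)!\,t!\,(n-3t)!}\,(342\,\alpha)^t.
\end{equation}
Moreover, $\EE\,T(n,t)\lesssim(t/n)^3$.
\end{thm}

\begin{cor}\label{COR:triangles}
The estimate \eqref{EQ:cube} holds. In addition, for $m\ge1$ and $\alpha>0$,
\begin{equation}\label{EQ:tail3}
\PP\bigl(D_3(X_{3m})\le\alpha\bigr)\le C_0(2309\,\alpha)^m.
\end{equation}
\end{cor}

\begin{proof}
Since $D_3(X_{3m})=T(3m,m)$ and $\binom{3m}{m}\le(27/4)^m$, the bound \eqref{EQ:tail3} follows from \eqref{EQ:tail}. In general, the multinomial coefficient in \eqref{EQ:tail} is at most $(e^3n^3/(4t^3))^t$, because $j!\ge(j/e)^j$. Hence
$$
\PP\bigl(T(n,t)\le\varepsilon(t/n)^3\bigr)\le C_0(1718\,\varepsilon)^t.
$$
For $\varepsilon=1/(3436\,C_0)$ the right-hand side is at most $1/2$. This gives the lower bound in \eqref{EQ:cube}. The upper bound is part of Theorem \ref{THM:triangles}.
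\end{proof}

When the parts are large, it is more informative to look at the area $1-D_k$ that can be left uncovered.

\begin{thm}\label{THM:cover}
For $k\ge3$, $m\ge1$ and $u>0$ we have
\begin{equation}\label{EQ:covertail}
\PP\bigl(1-D_k(X_{km})\ge u\bigr)\le\exp\Bigl(m\Bigl(C\log k-\frac{ku}{48}\Bigr)\Bigr).
\end{equation}
Furthermore,
\begin{equation}\label{EQ:covermean}
\EE\bigl(1-D_k(X_{km})\bigr)\asymp\frac{\log k}{k}.
\end{equation}
\end{thm}

\section{Lower bounds for non-overlapping partitions}\label{SEC:lower}

We now return to the extremal quantities $a_k(m)$. The first part of the next theorem answers the question of Odlyzko, Pintz and Stolarsky.

\begin{thm}\label{THM:lower}
We have
\begin{equation}\label{EQ:a3}
\frac1{2309}\le\liminf_{m\to\infty}a_3(m)\le\sup_{m\ge1}a_3(m)\le\frac12.
\end{equation}
There are absolute constants $c,C>0$ such that, for all $k\ge3$ and $m\ge1$,
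\begin{equation}\label{EQ:ak}
a_k(m)\ge\max\Bigl\{c,\ 1-C\,\frac{\log k}{k}\Bigr\}.
\end{equation}
\end{thm}

\begin{proof}
Fix $\alpha<1/2309$. By \eqref{EQ:tail3}, we have $D_3(X_{3m})>\alpha$ with probability tending to $1$. Thus $a_3(m)>\alpha$ for large $m$.

For the upper bound, group the points into triples from left to right. The triangles lie in vertical strips of $Q$ with disjoint interiors, and a triangle occupies at most half of a rectangle containing it. This proves \eqref{EQ:a3}.

Next, $a_k(m)\ge\EE\,D_k(X_{km})$, so the second bound in \eqref{EQ:ak} follows from \eqref{EQ:covermean}. For the first, take any non-overlapping partition of $X_{km}$ into $k$-point sets. In each part, form $\lfloor k/3\rfloor$ triples from left to right. This produces $t=m\lfloor k/3\rfloor\ge km/5$ non-overlapping triangles inside the original hulls. Therefore $D_k(X_{km})\ge T(km,t)$, and \eqref{EQ:cube} applies.
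\end{proof}

The sets obtained in this way have no three points on a line. So the answer does not depend on how degenerate or touching triangles are treated. Theorem \ref{THM:SW} holds for any absolutely continuous distribution, and the proof of \eqref{EQ:tail} otherwise uses only that the density is at most $1$. Hence \eqref{EQ:main} remains true when $Q$ is replaced by any convex body of area $1$.

We have not tried to optimise the constant in \eqref{EQ:main}. We also do not know whether the logarithm in \eqref{EQ:ak} can be removed. By \eqref{EQ:covermean}, uniformly random points will not achieve this.

\section{Upper bounds for quadrilaterals}\label{SEC:upper}

In this section we prove \eqref{EQ:quad}.

\begin{thm}\label{THM:upper}
Let $a>\frac1{2\pi}$. If $n$ is large enough, then any $n$ points of $Q$ include four whose convex hull has area less than $a/n$.
\end{thm}

The argument follows the scheme of Schmidt \cite{Schmidt} and Roth \cite{Roth2}, which is also the basis of \cite{KPS1,CPZ1,CPZ2}. Close pairs of points produce strips with too few points, and a mean square estimate shows that such strips are rare. For four points the strips are not empty. We show that they are underpopulated by treating a close pair as a double point and shearing an ellipse centred there. This is a packing bound for horoballs, as for Ford circles, written in plane coordinates.

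\begin{proof}
We shall use the fact that the convex hull of four points $p,q,r,s$ is covered by the three triangles $pqr$, $pqs$, $prs$. Call a finite set $X\subset\RR^2$ \emph{$N$-admissible} if any four of its points have a convex hull of area at least $a/N$. A bounded convex set $E$ can be cut into $\lfloor N|E|/a\rfloor+1$ convex pieces of area less than $a/N$. Since $3/a<19$, an $N$-admissible set therefore satisfies
\begin{equation}\label{EQ:count}
\#(X\cap E)\le3+19N|E|.
\end{equation}
Suppose that for infinitely many $n$ there is an $n$-admissible set $P_n\subset Q$ with $n$ points.

\smallskip
\emph{Step 1: reduction to equidistributed sets.}
Along a subsequence, the measures $n^{-1}\sum_{p\in P_n}\delta_p$ converge weakly to a probability measure on $Q$. By \eqref{EQ:count} it has a bounded density $f$. As $\int_Qf=1$, there is a Lebesgue point $z_0$ of $f$ with $\rho=f(z_0)\ge1$. Put
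$$
X=r^{-1}(P_n-z_0),\qquad N=\rho r^2n.
$$
The set $X$ is $N$-admissible, because $a/(nr^2)=a\rho/N\ge a/N$. If $r\to0$ slowly enough as $n\to\infty$, then $N\to\infty$ and
\begin{equation}\label{EQ:vague}
\frac1N\sum_{p\in X}\delta_p\longrightarrow\text{Lebesgue measure on }\RR^2
\end{equation}
vaguely, that is, against continuous functions of compact support. All limits below are taken along this sequence.

\smallskip
\emph{Step 2: parameters.}
Choose $\beta>1/\pi$ and $\gamma>0$ with $\beta/2+\gamma<a$. For $0<\eta<1$ let
$$
W=\{(x,y)\colon |x|<|y|,\ \eta<|y|<1\},\qquad
\varphi(x,y)=\frac{\sqrt{1-y^2}}{|y|}\,\mathbf 1_W(x,y).
$$
Then $\int\varphi=\int_{\eta<|y|<1}2\sqrt{1-y^2}\,dy\to\pi$ as $\eta\to0$. Fix $\eta$ with $\int\varphi>1/\beta$.

Multiply $\varphi$ by a continuous cutoff with compact support in $W$ and by a constant slightly less than $1$. By uniform continuity, this yields a continuous $\psi\ge0$ supported in $W$ and a number $0<\kappa<1/10$ such that
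\begin{equation}\label{EQ:psi}
I:=\int\psi>\frac1\beta,\qquad
\psi(z')\le\varphi(z)\quad\text{whenever }\|z-z'\|_\infty\le\kappa.
\end{equation}
Let $A\ge\max\{1,10\gamma\}$ be fixed for the moment, and set
$$
w=A/N,\qquad u=\gamma/A,\qquad b=\beta/A.
$$
Thus $uw=\gamma/N$ and $bw=\beta/N$. We take $N$ so large that $w\le1$.

A \emph{frame} is a pair $g=(o,\theta)$ with $o\in\RR^2$ and $\theta\in\RR/2\pi\mathbb Z$. Frames carry the measure $do\,d\theta$. Put $e_\theta=(\cos\theta,\sin\theta)$ and $e_\theta^\perp=(-\sin\theta,\cos\theta)$. The coordinates of a point $r$ in the frame $g$ are
$$
x_g(r)=\langle r-o,e_\theta\rangle,\qquad y_g(r)=\langle r-o,e_\theta^\perp\rangle.
$$
For $h=\varphi$ or $h=\psi$ we write
\begin{equation}\label{EQ:S}
S_h(g)=\sum_{r\in X}h\bigl(x_g(r),\,y_g(r)/w\bigr).
\end{equation}

A \emph{close pair} is an ordered pair $(p,q)$ of distinct points of $X$ with $|p|<1$ and $|p-q|<u$. By \eqref{EQ:vague}, there are at least $N^2u^2$ close pairs when $N$ is large. Let $g_{pq}$ be the frame with origin $p$ and with $q$ on the positive $x$-axis.

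\smallskip
\emph{Step 3: a close pair gives an underpopulated strip.}
We claim that
\begin{equation}\label{EQ:deficit}
S_\varphi(g_{pq})\le\frac A\beta+\frac1\eta
\end{equation}
for every close pair. Use the coordinates $(x,y)=(x_g,y_g/w)$ with $g=g_{pq}$. For $\tau\in\RR$ consider the ellipse
$$
E_\tau=\bigl\{(x-\tau y)^2/b^2+y^2\le1\bigr\}.
$$
It is centred at $p$, and its area in the original plane is $\pi bw$.

Suppose that two points $r,s\in X$ with coordinates in $W$ lie in the same $E_\tau$. They differ from $p$ and $q$, since their $y$-coordinates do not vanish. The triangle $prs$ has area at most $bw/2$. Each of the triangles $pqr$, $pqs$ has area at most $uw/2$. The hull of the four points then has area at most $(\beta/2+\gamma)/N<a/N$, which is impossible.

Consequently the sets $\{\tau\colon r\in E_\tau\}$, for $r\in X$ with coordinates $(x,y)\in W$, are pairwise disjoint. Each is an interval with centre $x/y$ and length $2b\varphi(x,y)$, and it lies in $[-1-b/\eta,\,1+b/\eta]$. Adding the lengths gives $2bS_\varphi(g_{pq})\le2+2b/\eta$, which is \eqref{EQ:deficit}.

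\smallskip
\emph{Step 4: underpopulated strips have measure bounded below.}
For a close pair, let $U_{pq}$ be the set of frames $g=(o,\theta)$ such that
$$
|x_g(p)|\le\kappa/4,\qquad |y_g(p)|\le\kappa w/4,
$$
and the angle between $e_\theta$ and $q-p$ is at most $\kappa w/4$. This set has measure $\kappa^3w^2/8$, and all its frames have $|o|<2$.

Let $g\in U_{pq}$, and let $r$ give a non-zero term in $S_\psi(g)$. Then $|r-p|\le2$. The coordinates of $r$ in the frames $g$ and $g_{pq}$ thus differ by at most $\kappa/4+\kappa w/2\le\kappa$ in $x$, and by at most $\kappa w/4+\kappa w/2\le\kappa w$ in $y$. By \eqref{EQ:psi} and \eqref{EQ:deficit},
\begin{equation}\label{EQ:bad}
S_\psi(g)\le\frac A\beta+\frac1\eta.
\end{equation}

We next show that a frame $g$ lies in at most six of the sets $U_{pq}$. Consider the graph whose edges are the close pairs with $g\in U_{pq}$, and whose vertices are their endpoints. In the frame $g$, every vertex satisfies $|x|\le1/2$ and $|y|\le\kappa w/2$. Every edge vector satisfies $|x|\le u$ and $|y|\le u\kappa w/4$. So a triangle formed by an edge and a further vertex has area at most $\kappa uw$.

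If the graph had four or more vertices, it would contain two disjoint edges or three edges with a common vertex. In both cases we get four points, one of which, $p$, has the property that all three triangles with vertex $p$ have an edge of the graph as a side. Their hull has area at most $3\kappa\gamma/N<a/N$, which is impossible. The graph therefore has at most three vertices, and comes from at most six ordered pairs.

It follows that, for large $N$, the frames with $|o|<2$ that satisfy \eqref{EQ:bad} have measure at least
\begin{equation}\label{EQ:manybad}
\frac16\,N^2u^2\,\frac{\kappa^3w^2}8=\frac{\kappa^3\gamma^2}{48}.
\end{equation}

\smallskip
\emph{Step 5: conclusion.}
Theorem \ref{THM:meansquare} below gives
$$
\limsup_{N\to\infty}\int_{|o|<2}\int_0^{2\pi}\bigl(S_\psi(o,\theta)-AI\bigr)^2\,d\theta\,do\le C_\psi A,
$$
where $C_\psi$ does not depend on $A$. If $A(I-1/\beta)>1/\eta$, then \eqref{EQ:bad} and \eqref{EQ:manybad} imply
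$$
\frac{\kappa^3\gamma^2}{48}\Bigl(A\Bigl(I-\frac1\beta\Bigr)-\frac1\eta\Bigr)^2\le C_\psi A.
$$
Since $I>1/\beta$, this fails for large $A$. The contradiction proves the theorem.
\end{proof}

\section{Proofs of the theorems from Section \ref{SEC:random}}\label{SEC:proofs}

\begin{proof}[Proof of Theorem \ref{THM:triangles}]
For a segment $e$ and a point $z$, define
$$
\rho_e(z)=4\,|\conv(e\cup\{z\})|
$$
if the orthogonal projection of $z$ onto the line of $e$ belongs to $e$. Otherwise put $\rho_e(z)=+\infty$. The set $\{\rho_e\le s\}$ is a rectangle of area $s$. So for $z$ uniform in $Q$,
\begin{equation}\label{EQ:dom}
\PP(\rho_e(z)\le s)\le s,\qquad s>0.
\end{equation}

Suppose that $T(n,t)\le\alpha$. Take $t$ non-overlapping triangles of total area at most $\alpha$, and choose a longest side in each. These sides form a crossing-free perfect matching $M$ of $X_I$, for some index set $I$ of size $2t$. The third vertices define an injection $\iota\colon M\to\{1,\dots,n\}\setminus I$. The vertex opposite a longest side projects onto that side, and therefore
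\begin{equation}\label{EQ:sum}
\sum_{e\in M}\rho_e(z_{\iota(e)})\le4\alpha.
\end{equation}

Now fix $I$ and condition on the points with indices in $I$. The collection of crossing-free perfect matchings of $X_I$ is then determined, while the remaining points are still independent and uniform. For fixed $M$ and $\iota$, the $t$ summands in \eqref{EQ:sum} are independent. By \eqref{EQ:dom}, each stochastically dominates a uniform variable on $[0,1]$. Hence the conditional probability of \eqref{EQ:sum} is at most the volume of a simplex, namely $(4\alpha)^t/t!$.

There are $(n-2t)!/(n-3t)!$ injections $\iota$. We sum over $\iota$ and $M$, take the expectation using Theorem \ref{THM:SW}, and then sum over $I$. This gives
$$
\PP\bigl(T(n,t)\le\alpha\bigr)\le\binom n{2t}\,C_0\,9.24^{2t}\,\frac{(n-2t)!}{(n-3t)!}\,\frac{(4\alpha)^t}{t!}.
$$
As $4\cdot9.24^2<342$, we obtain \eqref{EQ:tail}.

It remains to bound the expectation from above. If $n<4t$, then $T(n,t)\le1\le64(t/n)^3$. Otherwise put $j=\lfloor n/t\rfloor-1$, so that $j\ge3$ and $j\ge n/(2t)$. Order the points from left to right, and condition on the abscissae of those of ranks $j+1,2(j+1),\dots,t(j+1)$.

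The vertical lines through these points cut off $t$ rectangles from $Q$. The interior of each contains $j$ independent uniform points. Choose the smallest triangle in each rectangle. By Theorem \ref{THM:JLV} and affine invariance, the expected total area is $\lesssim j^{-3}\lesssim(t/n)^3$.
\end{proof}

For Theorem \ref{THM:cover} we need a lemma. By a \emph{trapezoid} we mean a non-empty set
$$
\tau=\{(x,y)\colon x_0<x<x_1,\ f_0(x)<y<g_0(x)\},
$$
where $f_0<g_0$ are affine functions on $(x_0,x_1)$. A \emph{gap} in $\tau$ is a set
$$
G=\{(x,y)\colon x_0<x<x_1,\ f(x)<y<g(x)\},
$$
where $f$ is concave, $g$ is convex, and $f_0\le f\le g\le g_0$. The lemma says that gaps can be approximated from inside by the members of a small family.

\begin{lem}\label{LEM:gap}
There is an absolute constant $C_1$ with the following property. For every trapezoid $\tau$ and every $N>0$ there is a finite family $\mathcal F(\tau)$ of subsets of $\tau$ such that
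\begin{equation}\label{EQ:entropy}
\sum_{F\in\mathcal F(\tau)}e^{-N|F|}\le(N|\tau|+2)^{C_1},
\end{equation}
and every gap $G$ in $\tau$ contains some $F\in\mathcal F(\tau)$ with
\begin{equation}\label{EQ:approx}
N|G|\le8N|F|+C_1\log(N|\tau|+2).
\end{equation}
\end{lem}

\begin{proof}
After an affine map that preserves vertical lines and multiplies areas by $N$, we may assume that $N=1$, $(x_0,x_1)=(0,1)$ and $f_0=0$. Then $g_0\le L:=\lceil2|\tau|\rceil$. Let $J$ be the least integer with $2^J\ge2L$.

Take an affine function $\lambda$ with $\lambda(0),\lambda(1)\in\{0,\dots,L\}$, and non-negative integers $b_1,\dots,b_J$. Form the staircase
\begin{equation}\label{EQ:stair}
F=\bigcup_{j=1}^J\bigl\{2^{-j}<x<2^{1-j},\ \ 0<y-\lambda(x)<2^jb_j\bigr\},
\end{equation}
whose area is $b_1+\dots+b_J$. We also allow the three variants of \eqref{EQ:stair} in which $x$ is replaced by $1-x$ in the first condition, or $y-\lambda(x)$ by $\lambda(x)-y$ in the second, or both. Let $\mathcal F(\tau)$ consist of those staircases that lie in $\tau$. Then
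$$
\sum_{F\in\mathcal F(\tau)}e^{-|F|}\le4(L+1)^2(1-e^{-1})^{-J}\le4(L+1)^22^J\le16L(L+1)^2,
$$
which gives \eqref{EQ:entropy}.

Let $G$ be a gap, bounded by $f$ and $g$. Since $f$ is concave and $g$ is convex, there is an affine function $\ell$ with $f\le\ell\le g$. Its values at $0$ and $1$ lie in $[0,L]$. Rounding these two values up or down to integers, we get affine functions $\ell^+$ and $\ell^-$. The functions
$$
h^+=\max\{g-\ell^+,0\},\qquad h^-=\max\{\ell^--f,0\}
$$
are convex and take values in $[0,L]$. They satisfy
$$
|G|\le2+\int_0^1h^++\int_0^1h^-.
$$

Each of $h^\pm$ is non-increasing up to some point of $[0,1]$ and non-decreasing after it. One of the four resulting monotone pieces has integral at least $(|G|-2)/4$. The four cases correspond to the four kinds of staircase, so it suffices to treat the non-increasing piece of $h^+$. Extend that piece by zero to a non-increasing function $h$ on $(0,1]$.

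Take $\lambda=\ell^+$ and $b_j=\lfloor2^{-j}h(2^{1-j})\rfloor$ in \eqref{EQ:stair}. For $2^{-j}<x<2^{1-j}$ we have $2^jb_j\le h(x)$, so $F\subset G$. Moreover,
$$
\int_0^1h\le2^{1-J}L+\sum_{j=2}^J2^{1-j}h(2^{1-j})\le1+2|F|+2J.
$$
Hence $|G|\le8|F|+8J+6$. Since $J\lesssim\log(|\tau|+2)$, this proves \eqref{EQ:approx}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:cover}]
Put $n=km$ and $N=(n-2m)/2$, so that $n/6\le N\le n/2$. Consider a non-overlapping partition of $X_n$ into $k$-point sets, with hulls $H_1,\dots,H_m$. Let $e_i$ join the leftmost and the rightmost point of $H_i$. These segments form a crossing-free perfect matching $M$ of $X_I$, for some index set $I$ of size $2m$.

From each endpoint draw a vertical segment up and down, until it meets another segment of $M$ or the boundary of $Q$. Up to a null set, this divides $Q$ into at most $3m+1$ trapezoids (see \cite[Chapter 6]{BCKO}). They depend only on $X_I$ and $M$. The floor and the ceiling of each trapezoid lie on a segment of $M$ or on a horizontal side of $Q$.

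We claim that for each of these trapezoids $\tau$ the set
$$
G_\tau=\tau\setminus(H_1\cup\dots\cup H_m)
$$
is a gap. Suppose that $H_i$ meets $\tau$ at a point $z$. The segment $e_i$ spans the whole horizontal range of $H_i$, so $z$ is joined to $e_i$ by a vertical segment inside $H_i$. This vertical segment meets neither $\partial Q$ nor any $e_j$ with $j\ne i$. It follows that the floor or the ceiling of $\tau$ lies on $e_i$.

Let $f$ be the upper boundary of $H_i$ if the floor lies on $e_i$, and let $f=0$ if it lies on $\partial Q$. Similarly, let $g$ be the lower boundary of the hull that carries the ceiling, or $g=1$ if there is none. Then $f$ is concave, $g$ is convex, and $f\le g$ because the hulls are disjoint. The set $G_\tau$ is the region between their graphs, as claimed.

By the concavity of the logarithm,
$$
\sum_\tau\log(N|\tau|+2)\le(3m+1)\log\Bigl(\frac N{3m+1}+2\Bigr)\le4m\log k=:\Lambda.
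$$
Suppose that the partition leaves an area of at least $u$ uncovered. By Lemma \ref{LEM:gap} there are sets $F_\tau\in\mathcal F(\tau)$ with $F_\tau\subset G_\tau$ and
\begin{equation}\label{EQ:large}
N\sum_\tau|F_\tau|\ge\frac{Nu-C_1\Lambda}8.
\end{equation}
These sets are pairwise disjoint and contain no point of $X_n$.

Now fix $I$, condition on the points with indices in $I$, and fix $M$. For a given choice of the sets $F_\tau$ satisfying \eqref{EQ:large}, the probability that the other $2N$ points avoid them is at most
$$
\exp\Bigl(-2N\sum_\tau|F_\tau|\Bigr)\le\exp\Bigl(-\frac{Nu-C_1\Lambda}8\Bigr)\prod_\tau e^{-N|F_\tau|}.
$$
By \eqref{EQ:entropy}, the sum of these probabilities over all such choices is at most $\exp(2C_1\Lambda-Nu/8)$. Summing over $M$ and $I$ and using Theorem \ref{THM:SW}, we find
$$
\PP\bigl(1-D_k(X_n)\ge u\bigr)\le\binom n{2m}\,C_0\,9.24^{2m}\exp\Bigl(2C_1\Lambda-\frac{nu}{48}\Bigr).
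$$
Since $\binom n{2m}\le(ek/2)^{2m}$, this proves \eqref{EQ:covertail}. Integration in $u$ gives the upper bound in \eqref{EQ:covermean}.

For the lower bound we group the points from left to right and use the corner estimate of R\'enyi and Sulanke \cite{RS}. Condition on the abscissae $\xi_1<\dots<\xi_m$ of the points of ranks $k,2k,\dots,mk$, and put $\xi_0=0$. The $i$th part then consists of $k-1$ independent uniform points of $[\xi_{i-1},\xi_i]\times[0,1]$, together with one point on the right side of this rectangle. Rescale the rectangle to $Q$.

A point $(x,y)\in(0,1/4)^2$ lies outside the hull if the triangle with vertices $(0,0)$, $(2x,0)$, $(0,2y)$ contains none of the $k-1$ points. This has probability $(1-2xy)^{k-1}$, which is at least $7/8$ when $xy\le1/(16k)$. The part of $(0,1/4)^2$ where $xy\le1/(16k)$ has area $(1+\log k)/(16k)$.

So in each rectangle the expected uncovered proportion is at least $(\log k)/(20k)$. The part of $Q$ to the right of $\xi_m$ is not covered at all. This gives the lower bound in \eqref{EQ:covermean}.
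\end{proof}

\section{A mean square estimate for thin strips}\label{SEC:meansquare}

Here we prove the estimate used in Step 5 of the proof of Theorem \ref{THM:upper}. It is a qualitative form of the inequality of Roth \cite{Roth2}, now known as the high-low inequality \cite{CPZ1,CPZ2}, adapted to equidistributed sets. We keep the notation for frames from Section \ref{SEC:upper}.

\begin{thm}\label{THM:meansquare}
Let $\psi\ge0$ be continuous and supported in $[-1,1]^2$, and put $I=\int\psi$. Let $X=X(N)$, with $N\to\infty$, be finite sets satisfying \eqref{EQ:count} for all discs $E$, as well as \eqref{EQ:vague}. Fix $A\ge1$, put $w=A/N$, and define $S_\psi$ by \eqref{EQ:S}. Then
$$
\limsup_{N\to\infty}\int_{|o|<2}\int_0^{2\pi}\bigl(S_\psi(o,\theta)-AI\bigr)^2\,d\theta\,do\le C_\psi A,
$$
where $C_\psi$ depends only on $\psi$.
\end{thm}

\begin{proof}
Constants in this proof may depend on $\psi$, and we assume $w\le1$. Let $0\le\chi\le1$ be continuous, equal to $1$ on $B(0,2)$ and supported in $B(0,3)$. Write
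$$
\psi_g(r)=\psi\bigl(x_g(r),y_g(r)/w\bigr),\qquad
\nu=\frac1N\sum_{p\in X}\delta_p-dr.
$$
Since $\int\psi_g(r)\,dr=wI$, we have $S_\psi(g)-AI=N\int\psi_g\,d\nu$. The integral in the theorem is therefore at most
\begin{equation}\label{EQ:KK}
N^2\iint K(r,s)\,d\nu(r)\,d\nu(s),\qquad
K(r,s)=\iint\chi(o)\psi_g(r)\psi_g(s)\,do\,d\theta.
\end{equation}
The kernel $K$ vanishes unless $r,s\in B(0,5)$.

Write $s-r=d\,e_\alpha$ with $d=|r-s|$. Replacing $o$ by the variables $(x,y)=(x_g(r),y_g(r)/w)$, we get
\begin{multline*}
K(r,s)=w\iiint\chi(r-xe_\theta-wye_\theta^\perp)\,\psi(x,y)\\
\times\psi\Bigl(x+d\cos(\alpha-\theta),\ y+\frac dw\sin(\alpha-\theta)\Bigr)\,dx\,dy\,d\theta.
\end{multline*}
The integrand vanishes unless $d\,|\sin(\alpha-\theta)|\le2w$. Hence
\begin{equation}\label{EQ:Kbound}
0\le K(r,s)\le Cw\min\{1,w/d\}.
\end{equation}

Fix $0<\delta<1$. For $d\ge\delta$ and small $w$, the relevant angles have the form $\alpha-\theta=wt$ or $\alpha-\theta=\pi+wt$ with $|t|\le\pi/\delta$. Make these substitutions and use the uniform continuity of $\chi$ and $\psi$. We find that $K/w^2$ converges, uniformly on $\{d\ge\delta\}$, to
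$$
K_0(r,s)=\sum_\pm\iiint\chi(r\mp xe_\alpha)\,\psi(x,y)\,\psi(x\pm d,\,y\pm td)\,dx\,dy\,dt.
$$
This function is continuous off the diagonal.

Let $\omega\colon[0,\infty)\to[0,1]$ be continuous, equal to $0$ on $[0,\delta]$ and to $1$ on $[2\delta,\infty)$. By \eqref{EQ:vague}, the measures $\nu$ have bounded variation on $B(0,6)$, and $\nu\otimes\nu\to0$ vaguely. Since $Nw=A$, it follows that
\begin{equation}\label{EQ:far}
N^2\iint K(r,s)\,\omega(|r-s|)\,d\nu\,d\nu=A^2\iint K_0(r,s)\,\omega(|r-s|)\,d\nu\,d\nu+o(1)=o(1).
\end{equation}

For the remaining part, \eqref{EQ:count} gives $|\nu|(B(r,\varrho))\le C(N^{-1}+\varrho^2)$ for all $r$ and $\varrho$. Split the region $|s-r|\le2\delta$ into the disc of radius $N^{-1/2}$ and dyadic annuli. By \eqref{EQ:Kbound},
$$
\int_{|s-r|\le2\delta}K(r,s)\,d|\nu|(s)\le C\Bigl(\frac wN+w^2\delta\Bigr).
$$
We integrate over $r\in B(0,5)$ and combine the result with \eqref{EQ:far}. The upper limit of the first expression in \eqref{EQ:KK} is then at most $C(A+A^2\delta)$. Letting $\delta\to0$ proves the theorem.
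\end{proof}

\end{document}
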